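\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\ATL}{\mathrm{ATL}}
\newcommand{\CTL}{\mathrm{CTL}}
\newcommand{\LTL}{\mathrm{LTL}}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\can}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dcan}[1]{[\![#1]\!]}
\newcommand{\after}[1]{\langle #1\rangle}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\dQ}{\overline{\mathsf{Q}}}
\newcommand{\Hf}{\mathbf{H}}
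\newcommand{\Hi}{\mathbf{H}^{\infty}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\set}[1]{\{\,#1\,\}}

\title{Axiomatizations of $\ATL^{*}$ and $\CTL^{*}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic $\ATL^{*}$ describes the linear time properties that
coalitions of agents can enforce in a concurrent game. With a single
agent it is the full branching time logic $\CTL^{*}$.

Reynolds axiomatized $\CTL^{*}$ by means of a rule that introduces
fresh atoms. We prove that such a departure from ordinary Hilbert
systems is unavoidable: no finite set of schematic axioms and rules
axiomatizes $\CTL^{*}$ or $\ATL^{*}$, even if the rules are only
required to preserve validity.

We then give a complete axiomatization of $\ATL^{*}$, to our knowledge
the first: {\em finitely many axiom schemata, the usual rules, and one
rule that introduces a single fresh atom derive all the valid
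formulas.} The last rule can be traded for two families of axioms
indexed by star-free languages. The proof takes place in the Lindenbaum
algebra, where the Park induction rule yields finite substitutes for
the approximants of a least fixed point.
\end{abstract}

\section*{Introduction}

In the alternating-time logic $\ATL$ \cite{AHK} each temporal operator
is a fixed point of a one-step operator. For example, the states from
which a coalition $C$ can force a visit to $p$ form the least $x$ such
that
\begin{align}
  \label{eq:reach}
  p \vee \can{C}\X x & \leq x\,.
\end{align}
This description suggests axioms. One postulates that $\can{C}\F p$ is a
solution of \eqref{eq:reach} and, by the Park induction rule, that it
lies below every solution. Goranko and van Drimmelen \cite{GvD} proved
that axioms of this kind, added to Pauly's coalition logic \cite{Pauly},
are complete for $\ATL$. Schr\"oder and Venema \cite{SchV} obtained
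completeness for a wide class of flat fixed point operators.

In $\ATL^{*}$ the quantifier $\can{C}$ applies to an arbitrary linear
time formula. Its meaning is still given by fixed points, but these are
nested, and they are computed in the product of the game with an
automaton. The state of the automaton is a record of the past, which the
language cannot mention. The logic is decidable \cite{Schewe} and has a
tableau procedure \cite{David}. As far as we know, the problem of
finding a complete Hilbert system for it has remained open.

The case of one agent is $\CTL^{*}$ \cite{EH}. Here Reynolds
\cite{Rey01} found a complete system. It contains the \emph{auxiliary
atoms rule}, by which one may assume that some fresh atoms record the
run of a finite automaton. No such rule is needed once past operators
are added to the language \cite{Rey05}, and there is a complete cyclic
calculus \cite{ALM}. Whether $\CTL^{*}$ itself has a finite Hilbert
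system without such a rule has, to our knowledge, been open since
Reynolds' work; see \cite{DGL} for background. This paper answers both
questions.

Our method is related to Santocanale's study of $\mu$-algebras \cite{San},
continued in \cite{SV}. He shows that equational implications such as
the Park rule cannot exclude nonstandard models. He also shows that on a
free algebra the Park rule does tie a least fixed point to its finite
approximants, provided that the operation is a generalized adjoint of
\emph{finite type}, so that only finitely many elements matter when the
approximants are compared with a given bound. Following him, we look for
approximants in a free algebra, but do without adjointness. Relative to a finite family of contexts, a least
fixed point has a finite chain of elements that behave as its
approximants. We obtain the chain by iterating an argument of Kozen
\cite{Kozen}, and the construction can be nested as often as a parity
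condition requires.

The paper has two parts. In the first, Section \ref{sec:negative}, we
construct nonstandard models that respect all the admissible rules of a
given size and refute a valid formula. Hence neither logic has a finite
schematic axiomatization. The second part proves the completeness of two
calculi for $\ATL^{*}$. One is finite and has a single freshness
condition. The other is infinite and has no such condition; for one
agent, it eliminates the auxiliary atoms rule from the axiomatization of
$\CTL^{*}$. By the first part, no calculus can be both finite and
schematic.

\tableofcontents

\section{Notation, background}

\subsection*{Formulas and game structures}

We fix a finite set $\Ag$ of agents, one of which is called $1$, and an
infinite set of atoms. Formulas are generated by the grammar
\begin{align*}
  \alpha & = p \mid \bot \mid \alpha \to \alpha \mid \X\alpha \mid
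  \alpha \U \alpha \mid \can{C}\alpha\,, && C \subseteq \Ag\,.
\end{align*}
The other Boolean connectives and the operators $\F,\G$ are defined as
usual. Atoms and formulas $\can{C}\alpha$ are \emph{basic}, and a
\emph{state formula} is a Boolean combination of basic formulas. We
write $\A$ for $\can{\emptyset}$ and $\dcan{C}$ for $\neg\can{C}\neg$. A
\emph{quantifier} $\Q$ is one of the $\can{C}$ or $\dcan{C}$, and $\dQ$
is the other quantifier with the same coalition.

A \emph{structure} is a set of states with a valuation of the atoms. At
each state every agent has a nonempty set of actions, and each
\emph{profile}, that is, each choice of an action for every agent,
determines a successor state. A \emph{path} $\pi = \pi_{0}\pi_{1}\ldots$
is an infinite sequence of successive states. A \emph{strategy} for $C$
assigns actions for the members of $C$ to each finite path. Its
\emph{outcomes} are the paths that can arise when $C$ follows it.

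Formulas are evaluated on paths. Atoms are read at $\pi_{0}$, the
operators $\X$ and $\U$ are those of $\LTL$, and $\can{C}\alpha$ holds if
$C$ has a strategy all of whose outcomes from $\pi_{0}$ satisfy
$\alpha$. A formula is \emph{valid} if it holds on all paths of all
structures. For $\Ag = \{1\}$ this is $\CTL^{*}$, with $\can{1}$ as the
existential path quantifier.

Consider the game in which, at each round, the first player chooses
actions for $C$ and the second player chooses a successor compatible
with them. Then $\can{C}\alpha$ says that the first player can force
$\alpha$. By Borel determinacy \cite{Martin}, $\dcan{C}\alpha$ says that
the second player can force $\alpha$. We shall accordingly speak of
\emph{the player of} a quantifier.

\subsection*{Star-free languages}

Given state formulas $s_{1},\ldots,s_{n}$, a \emph{letter} is a
conjunction that contains, for each $i$, exactly one of $s_{i}$ and
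$\neg s_{i}$. Every path spells an infinite word over the alphabet
$\Sigma$ of letters. For $L \subseteq \Sigma^{+}$, let $\lim L$ be the set
of infinite words having infinitely many prefixes in $L$. A
deterministic automaton is \emph{counter-free} if the sequence
$\delta(q,u^{n})$ is eventually constant for every state $q$ and word
$u$. The \emph{strict since} of $a$ and $b$ holds at position $n$ if $a$
holds at some $i<n$ and $b$ holds at all $j$ with $i<j<n$. We use the
following classical results \cite{MP,Kamp,GPSS,Thomas}, surveyed in
\cite{DG}.

\begin{Fact}
  \label{fact:finite}
  For $L \subseteq \Sigma^{+}$ the following are equivalent: $L$ is
  star-free; $L$ is first order definable; $L$ is accepted by a
  counter-free automaton; $L$ is defined, at the last position of a
  word, by a formula built from letters with Boolean connectives and the
  strict since.
\end{Fact}

\begin{Fact}
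  \label{fact:infinite}
  A set of infinite words is definable in $\LTL$ iff it is first order
  definable, iff it is a Boolean combination of sets $\lim L$ with $L$
  star-free.
\end{Fact}

Thus for a star-free $L$ there is an $\LTL$ formula, also written
$\lim L$, that defines $\lim L$. There is also an $\LTL$ formula
$\after{L}x$, with an additional variable $x$, which says that for some
$n$ the first $n$ letters form a word of $L$ and $x$ holds at position
$n$. Both can be computed from $L$. We obtain $\after{L}\alpha$ by
substituting $\alpha$ for $x$.

\subsection*{Parity automata}

By a \emph{parity automaton} we mean a finite counter-free deterministic
automaton whose states are linearly ordered and are each declared even
or odd. A run is accepting if the largest state that it visits
infinitely often is even.

\begin{Lemma}
  \label{lemma:parity}
  Every $\LTL$ definable set of infinite words is accepted by a parity
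  automaton.
\end{Lemma}
\begin{proof}
  By the two Facts, there is a counter-free automaton such that
  membership in the set depends only on the set of states visited
  infinitely often. We add a latest appearance record \cite{GH}. A new
  state consists of an ordering of the old states and a number $j$. At
  each step the old state just reached is moved to the front, and $j$ is
  the place it came from. The priority is $2j$ if the first $j$ states
  form an accepting set, and $2j+1$ otherwise. If exactly $j$ old states
  recur, then the largest recurring priority is $2j$ or $2j+1$, according
  to whether they form an accepting set. We order the new states by
  priority, breaking ties arbitrarily.

  On the input $u^{n}$, all late copies of $u$ produce the same sequence
  of old states. Performing the same sequence of moves to the front
  twice gives the same ordering as performing it once. Hence the
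  ordering, and one copy later the number $j$, is the same after all late
  copies of $u$. So the new automaton is counter-free.
\end{proof}

\section{$\ATL^{*}$ and $\CTL^{*}$ are not finitely axiomatizable}
\label{sec:negative}

\subsection*{Schematic calculi}

\begin{Definition}
  A \emph{schema} is a formula in which metavariables may occur. Each
  metavariable ranges over all formulas, over state formulas, or over
  atoms. A \emph{rule} consists of finitely many schemata, its premises,
  and one more schema, its conclusion. An axiom is a rule with no
  premises. A rule is \emph{admissible} if every instance with valid
  premises has a valid conclusion.

  A subschema is \emph{local} if it is an atom, a metavariable for atoms
  or for state formulas, or of the form $\can{C}\theta$. The \emph{width}
  of a rule is the number of its local subschemata.
\end{Definition}

For $m \geq 2$ consider the state formula
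\begin{align*}
  \varphi_{m} & \;=\; \A\G \bigwedge_{c = 1}^{m} \can{1}\X p_{c}
  \;\to\; \can{1} \bigwedge_{c=1}^{m} \G\F p_{c}\,.
\end{align*}
It is valid, since agent $1$ can force $p_{1},\ldots,p_{m}$ in turn.

\begin{Theorem}
  \label{theo:negative}
  If $m > 2^{n}$, then $\varphi_{m}$ cannot be derived by admissible
  rules of width at most $n$ and by substitution of state formulas for
  atoms. Consequently, for every $\Ag$, no finite set of rules derives
  exactly the valid formulas.
\end{Theorem}

The second statement follows from the first, because the rules of a
sound and complete calculus are admissible. The same applies to calculi
that derive state formulas only.

\subsection*{A semantics with fewer paths}

We restrict the set of paths, as in the bundled semantics of $\CTL^{*}$
\cite{Stirling,Rey01}.

\begin{Definition}
  An \emph{$m$-structure} is a structure containing a set of states $K =
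  \{1,\ldots,m\}$, at each of which agent $1$ alone chooses the successor,
  which can be any element of $K$. A path is \emph{legal} if some element
  of $K$ occurs on it only finitely often. For a set $Z$ of legal paths,
  a coalition $C$ \emph{$m$-forces} $Z$ if it has a strategy such that
  \begin{itemize}
  \item every outcome belongs to $Z$, in case $1 \in C$,
  \item every legal outcome belongs to $Z$, in case $1 \notin C$.
  \end{itemize}
  The relation $\models_{m}$ between legal paths and formulas is defined
  by the usual clauses, except that $\can{C}\alpha$ holds if $C$
  $m$-forces the set of legal paths satisfying $\alpha$. A formula is
  \emph{$m$-valid} if it holds on all legal paths of all $m$-structures.
\end{Definition}

The truth of a state formula still depends on the first state only, so
$m$-validity is preserved by substitution of state formulas for atoms.
The formula $\varphi_{m}$ is not $m$-valid: it fails on $K$ when $p_{c}$
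is true exactly at $c$.

We shall use another description of $m$-forcing. A finite path
\emph{enters} $K$ if its last state, and no other, is in $K$. Call such a
path \emph{good} if some legal extension of it is in $Z$, in case $1 \in
C$, and if every legal extension of it is in $Z$, in case $1 \notin C$.
Since agent $1$ controls $K$, we have:
\begin{quote}
  $(\dagger)$ $C$ $m$-forces $Z$ iff it has a strategy each of whose
  outcomes either avoids $K$ and lies in $Z$, or has a good prefix
  entering $K$.
\end{quote}

\subsection*{Admissible rules preserve $m$-validity}

The next Proposition completes the proof of Theorem
\ref{theo:negative}. It starts with a pigeonhole argument, as is common
in such results, see \cite{MSS}. Since the rule is only admissible, we
must then produce an instance whose premises hold in \emph{all}
structures.

\begin{Proposition}
  If $m > 2^{n}$, then every admissible rule of width at most $n$
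  preserves $m$-validity.
\end{Proposition}
\begin{proof}
  Suppose that a substitution $\tau$ makes the premises $m$-valid, while
  the conclusion fails on a legal path of an $m$-structure $N$. All the
  $m$-structures below carry on $K$ the valuation of $N$, so the truth of
  a state formula at $c \in K$ is the same in all of them. Since $m >
  2^{n}$, there are distinct $a,b \in K$ at which $\tau\theta$ has the same
  truth value for every local $\theta$.

  \medskip\noindent\emph{From structures to $m$-structures.}
  A \emph{colour} is a pair $(c,d)$ with $c \in K \setminus \{b\}$ and a
  digit $d \in \{0,1\}$. For each colour $\kappa$ choose an atom
  $r_{\kappa}$ that does not occur in the instance. Let $\gamma$ be the
  formula $\A\G\gamma_{0}$, where $\gamma_{0}$ says:
  \begin{itemize}
  \item exactly one $r_{\kappa}$ is true,
  \item $\can{1}\X r_{\kappa}$ holds for every colour $\kappa$,
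  \item if $r_{(c,d)}$ is true, then every atom of the form $\tau\theta$,
    with $\theta$ local, has the value that it has at $c$ in $N$.
  \end{itemize}
  Let $M$ be any structure and let $\Gamma$ be the set of its states
  satisfying $\gamma$. This set is closed under successors, its states
  are coloured, and from each of them agent $1$ can force any sequence
  of subsequent colours.

  We define an $m$-structure $M^{\sharp}$ by replacing $\Gamma$ with $K$.
  At a state outside $\Gamma$, an action of agent $1$ is now an old action
  together with an element $\epsilon \in \{a,b\}$. The successor is the
  old one if this is outside $\Gamma$. If the old successor is in $\Gamma$
  and has colour $(c,d)$, then the new one is $c$ for $c \neq a$, and
  $\epsilon$ for $c = a$.

  Let $\pi$ be a path of $M$. We form $g(\pi)$ by replacing each state of
  $\Gamma$, of colour $(c,d)$, with an element of $K$. This element is $c$
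  if $c \neq a$. If $c = a$, it is $a$ or $b$ according to whether the
  digit of the \emph{next} state is $0$ or $1$. Let $f(\pi) = g(\pi)$ if
  $g(\pi)$ is legal. Otherwise, let $f(\pi)$ be $g(\pi)$ with every $b$
  changed into $a$. Then $f(\pi)$ is a legal path of $M^{\sharp}$, and $f$
  commutes with taking suffixes. Moreover, suppose that $uw$ enters
  $\Gamma$ and that $w$ has colour $(c,d)$. Then $f$ maps the extensions
  of $uw$ \emph{onto} the legal extensions of $uc$ if $c \neq a$, and onto
  the legal extensions of $ua$ or $ub$ if $c = a$.

  \medskip\noindent\emph{Comparison of forcing.}
  Let $Z$ be a set of legal paths of $M^{\sharp}$. Inside $\Gamma$ the map
  $f$ depends only on colours, which agent $1$ controls. Hence
  $(\dagger)$ also describes when $C$ can force $f^{-1}(Z)$ in $M$, with
  $\Gamma$ in place of $K$ and the word ``legal'' omitted. Let $uw$ be as
  above. If $c \neq a$, then $uw$ is good iff $uc$ is. If $c = a$, then
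  $uw$ is good iff one of $ua,ub$ is good, in case $1 \in C$, and iff both
  are, in case $1 \notin C$. In the first case $C$ chooses $\epsilon$, and
  can choose it according to $u$. In the second case both values of
  $\epsilon$ can occur. We obtain:
  \begin{enumerate}
  \item From a state outside $\Gamma$, $C$ can force $f^{-1}(Z)$ iff it
    $m$-forces $Z$.
  \item From a state of $\Gamma$ of colour $(c,d)$ with $c \neq a$, $C$ can
    force $f^{-1}(Z)$ iff it $m$-forces $Z$ from $c$. For $c = a$ the
    condition is that $C$ $m$-forces $Z$ from one of $a,b$ if $1 \in C$,
    and from both if $1 \notin C$.
  \end{enumerate}

  \noindent\emph{A new instance.}
  The property $g(\pi)_{0} = c$ is expressed by a formula $g_{c}$ built
  from $\gamma$, the $r_{\kappa}$ and $\X$. The path $g(\pi)$ is illegal iff
  $\bigwedge_{c}\G\F g_{c}$ holds. Hence the property $f(\pi)_{0} = c$ is
  also expressed by a formula $\ell_{c}$, independent of $M$. We define a
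  translation $\alpha \mapsto \alpha^{f}$ that commutes with the Boolean
  and temporal connectives. For a basic $\chi$ we let
  \begin{align*}
    \chi^{f} & = (\neg\gamma \wedge \chi') \vee
    \bigvee \set{\ell_{c} \mid c \in K,\ c \models_{m} \chi}\,,
  \end{align*}
  where $p' = p$ and $(\can{C}\alpha)' = \can{C}\alpha^{f}$. By induction,
  using item 1, we see that $\pi \models \alpha^{f}$ iff $f(\pi)
  \models_{m} \alpha$.

  Define $\tau'(x)$ as $\tau(x)^{f}$, as $\A\,\tau(x)^{f}$, or as $\tau(x)$,
  according to whether $x$ ranges over formulas, state formulas, or
  atoms. For every subschema $\theta$ of the rule, every $M$ and every
  $\pi$, we claim that
  \begin{align}
    \label{eq:transfer}
    M,\pi \models \tau'\theta & \quad\text{iff}\quad
    M^{\sharp},f(\pi) \models_{m} \tau\theta\,.
  \end{align}
  For a metavariable over formulas this has just been proved. For one
  over state formulas, observe that $\pi_{0}$ determines $f(\pi)_{0}$ up to
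  the choice between $a$ and $b$, which agree on $\tau\theta$. For atoms
  and metavariables over atoms we use in addition the last clause of
  $\gamma_{0}$. The Boolean and temporal cases hold because $f$ commutes
  with suffixes. The case of $\can{C}\theta$ follows from items 1 and 2,
  since $a$ and $b$ agree on $\tau(\can{C}\theta)$.

  By \eqref{eq:transfer} the premises are valid under $\tau'$. Therefore
  the conclusion is valid under $\tau'$.

  \medskip\noindent\emph{The contradiction.}
  We build a structure $M$ from $N$. Its states are those of $N \setminus
  K$, a copy $c^{\circ}$ of each $c \in K$, and the colours. Transitions
  from $N \setminus K$ to $c$ are redirected to $c^{\circ}$. At a copy or a
  colour, agent $1$ alone chooses the successor, which can be any colour.
  The atom $r_{\kappa}$ is true exactly at $\kappa$. The other atoms keep
  their values on $N \setminus K$, and have at $c^{\circ}$ and at $(c,d)$
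  their values at $c$.

  Here $\Gamma$ is the set of colours. Up to duplication of actions,
  $M^{\sharp}$ is $N$ with the first step inside $K$ unrolled, so the map
  $c^{\circ} \mapsto c$ preserves $\models_{m}$. Every legal path of $N$
  lifts to a legal path of $M^{\sharp}$ that starts outside $K$, and the
  latter is of the form $f(\pi)$. By \eqref{eq:transfer}, the conclusion
  holds under $\tau$ on every legal path of $N$, contrary to our
  assumption.
\end{proof}

\section{Completeness for $\ATL^{*}$, overview}

Below, $\alpha,\beta$ range over formulas, $s,a,b$ over state formulas,
and $\Q$ over quantifiers. The \emph{base calculus} contains the axioms
and rules of a finite complete system for $\LTL$ \cite{GPSS}, applied to
all formulas. These rules are modus ponens and temporal necessitation.
It also contains the rule that infers $\A\alpha$ from $\alpha$, and the
axioms
\begin{align}
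  & \A\alpha \to \alpha\,, \tag{A1}\\
  & s \to \A s\,, \tag{A2}\\
  & \A(\alpha \to \beta) \to (\can{C}\alpha \to \can{C}\beta)\,, \tag{A3}\\
  & \can{C}\top \wedge \neg\can{C}\bot\,, \tag{A4}\\
  & \can{C}\alpha \wedge \can{D}\beta \to \can{C \cup D}(\alpha \wedge \beta)
  \qquad (C \cap D = \emptyset)\,, \tag{A5}\\
  & \dcan{\Ag}\alpha \to \A\alpha\,. \tag{A6}
\end{align}
The last three are those of coalition logic \cite{Pauly}. The calculus
$\Hf$ adds two axioms, saying that strategies can be composed and
iterated:
\begin{align}
  & \Q(\F\Q\alpha \vee \beta) \to \Q(\F\alpha \vee \beta)\,, \tag{Comp}\\
  & \A\G\big(s \to \Q(\X\F s \vee \beta)\big) \to
  \big(s \to \Q(\G\F s \vee \F\beta)\big)\,. \tag{Iter}
\end{align}
It also adds one rule, in which $p$ is an atom that does not occur in
$a$, $b$ or $\alpha$:
\begin{align}
  & \frac{\;\neg p \wedge \A\G\big(\X p \leftrightarrow a \vee (b \wedge p)\big)
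    \to \alpha\;}{\alpha}\,. \tag{Hist}
\end{align}
This rule gives a name to the strict since of $a$ and $b$. It is a
one-atom relative of the auxiliary atoms rule, in the tradition of
Gabbay's irreflexivity rule \cite{Gabbay}, while (Iter) plays the part of
Reynolds' limit closure axiom.

The calculus $\Hi$ adds to the base no rule, but two families of axioms.
They are indexed by the star-free languages $L \subseteq \Sigma^{+}$ over
the letters of any finite list of state formulas, with $LL \subseteq L$
in the second family:
\begin{align}
  & \Q(\after{L}\Q\alpha \vee \beta) \to \Q(\after{L}\alpha \vee \beta)\,,
  \tag{Comp$_{L}$}\\
  & \A\G\big(s \to \Q(\after{L}s \vee \beta)\big) \to
  \big(s \to \Q(\beta \vee \after{L}\beta \vee \lim L)\big)\,.
  \tag{Iter$_{L}$}
\end{align}

\begin{Theorem}
  \label{theo:main}
  A formula of $\ATL^{*}$ is valid iff it is provable in $\Hf$, iff it is
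  provable in $\Hi$.
\end{Theorem}

We dispose of soundness at once.

\begin{Lemma}
  The theorems of $\Hf$ and of $\Hi$ are valid.
\end{Lemma}
\begin{proof}
  The base calculus is clearly sound. For (Comp$_{L}$), the player of
  $\Q$ follows the given strategy until, for the first time, the word
  read is in $L$ and $\Q\alpha$ holds, and then switches to a strategy for
  $\alpha$. If this never happens, the play satisfies $\beta$.

  For (Iter$_{L}$), the player follows a strategy for $\after{L}s \vee
  \beta$, and starts afresh as soon as $s$ holds and the word read since
  the last start is in $L$. As $LL \subseteq L$, the whole word read is in
  $L$ at each restart. If there are infinitely many restarts, the play
  satisfies $\lim L$. Otherwise $\beta$ holds at the last start. The
  arguments for (Comp) and (Iter) are the same, with no condition on the
  word read except that a restart comes after at least one step.

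  For (Hist), suppose that $\alpha$ fails on a path. Unravel the structure
  into a tree from the first state of this path, which preserves truth.
  Make $p$ false at the root, and true at a successor of $w$ iff $a \vee
  (b \wedge p)$ holds at $w$. Then the premise fails on the same path.
\end{proof}

From now on $\vdash$ denotes provability in either calculus, and $\Free$
is the Boolean algebra of state formulas modulo provable equivalence.
Every substitution instance of a valid $\LTL$ formula is provable. We
call the use of such instances \emph{linear time reasoning}.

After treating single steps of a game, we shall show that $\Hf$ has the
part of $\Hi$ that we need:

\begin{Claim}
  \label{claim:starfree}
  In both calculi (Comp$_{L}$) is provable. Moreover, if $LL \subseteq L$
  and $\vdash s \to \Q(\after{L}s \vee \beta)$, then $\vdash s \to \Q(\beta
  \vee \after{L}\beta \vee \lim L)$.
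\end{Claim}

From this we shall deduce that the winning region for a parity objective
is a nested fixed point in $\Free$. We then construct finite substitutes
for the approximants of these fixed points, and use them to prove:

\begin{Claim}
  \label{claim:model}
  Every state formula $\varphi$ with $\varphi \neq \bot$ in $\Free$ holds at
  some state of a finite structure.
\end{Claim}

Theorem \ref{theo:main} follows. Indeed, if $\alpha$ is not provable,
then $\neg\A\alpha \neq \bot$ by (A1), and so $\alpha$ fails on some path.

\section{One step of a game}

\begin{Lemma}
  \label{lemma:basic}
  If $\vdash s \to \A\gamma$ and $\vdash \gamma \wedge \alpha \to \beta$,
  then $\vdash s \wedge \Q\alpha \to \Q\beta$. In particular, every
  quantifier is monotone, $\vdash \neg\Q\alpha \leftrightarrow
  \dQ\neg\alpha$, and $\vdash s \wedge \Q\alpha \to \Q(s \wedge \alpha)$.
\end{Lemma}
\begin{proof}
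  By necessitation and (A3), $\A$ is a normal modal operator. Hence
  $\vdash s \to \A(\alpha \to \beta)$ and $\vdash s \to \A(\neg\beta \to
  \neg\alpha)$, and we apply (A3) to one or the other. For the particular
  cases take $\gamma = \top$, or take $\gamma = s$ and use (A2).
\end{proof}

The next construction is the voting game used for $\ATL$ in \cite{GvD}.

\begin{Proposition}
  \label{prop:onestep}
  Let $T$ be a finite set, and suppose that $\bot \neq z \leq \Q_{t}\X
  y_{t}$ in $\Free$ for all $t \in T$, where the $y_{t}$ are state
  formulas. There are finite sets of actions, and for each profile a
  subset of $T$ whose elements it \emph{serves}, such that:
  \begin{enumerate}
  \item for each profile, the meet of the $y_{t}$ with $t$ served is not
    $\bot$,
  \item if $\Q_{t} = \can{C}$, then $C$ has a choice of actions all of
    whose completions to a profile serve $t$,
  \item if $\Q_{t} = \dcan{C}$, then every choice of actions for $C$ has a
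    completion that serves $t$.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  Let $C_{t}$ be the coalition of $\Q_{t}$. If $\Q_{t} = \dcan{\Ag}$, then by
  (A6) we may replace $\Q_{t}$ with $\can{\emptyset}$. The element $t$ will
  then be served by every profile, so that item 3 holds for it. Call $t$
  positive if $\Q_{t} = \can{C_{t}}$, and negative otherwise. Number the
  negative elements $0,\ldots,k-1$.

  An action consists of a vote, which is a positive element or an
  abstention, and of a residue modulo $\max(k,1)$. A positive $t$ is served
  if all the members of $C_{t}$ vote for it. A negative $t$ is served if
  the sum of the residues is its number and all the agents outside $C_{t}$
  abstain. Item 2 is clear. Item 3 holds because some agent outside
  $C_{t}$ can adjust the sum.

  Fix a profile. The coalitions of the served positive elements are
  pairwise disjoint. Let $C$ be their union, and let $y$ be the meet of the
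  corresponding $y_{t}$. By (A5) we have $z \leq \can{C}\X y$, so $y \neq
  \bot$ by (A4). At most one negative $t$ is served, and in that case $C
  \subseteq C_{t}$. Then $z \leq \can{C_{t}}\X y$ by (A4) and (A5). If $y
  \wedge y_{t} = \bot$, we get $z \leq \can{C_{t}}\neg\X y_{t}$, which
  contradicts $\bot \neq z \leq \dcan{C_{t}}\X y_{t}$.
\end{proof}

\section{Star-free composition and iteration}

\begin{Proposition}[i.e. Claim \ref{claim:starfree}]
  \label{prop:starfree}
  Both calculi prove {\rm(Comp$_{L}$)} and are closed under the rule form
  of {\rm(Iter$_{L}$)}.
\end{Proposition}
\begin{proof}
  For $\Hi$ this is immediate, so we work in $\Hf$. By Fact
  \ref{fact:finite}, $L$ is defined by a past formula. We introduce a
  fresh atom for each of its since subformulas, from the inside out. We
  add a first atom that is true at all positions but $0$, and a last atom
  that holds iff the past formula held one step earlier. This gives atoms
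  $p_{1},\ldots,p_{r}$ and formulas
  \begin{align*}
    I & = \bigwedge_{i} \neg p_{i}\,, &
    D & = \bigwedge_{i}
    \big(\X p_{i} \leftrightarrow a_{i} \vee (b_{i} \wedge p_{i})\big)\,, &
    \Delta & = \A\G D\,,
  \end{align*}
  where $a_{i},b_{i}$ are Boolean combinations of letters and of
  $p_{1},\ldots,p_{i-1}$. By $r$ applications of (Hist), removing $p_{r}$
  first, it is enough to prove the required formul\ae{} under the
  hypothesis $I \wedge \Delta$. Note that $\vdash I \wedge \Delta \to \A(I
  \wedge \G D)$.

  Under $I \wedge \G D$, the values of the $p_{i}$ at position $n$ depend
  only on the first $n$ letters. Call them the \emph{record} of that word.
  The formula $D$ computes the record of $u\sigma$ from the record of $u$
  and the letter $\sigma$. The atom $p_{1}$ is false only in the record of
  the empty word, and $p_{r}$ is true in the record of $u$ iff $u \in L$.
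  Hence
  \begin{align}
    \label{eq:record}
    I \wedge \G D & \to \big(\after{L}x \leftrightarrow \F(p_{r} \wedge x)\big)
  \end{align}
  is valid in $\LTL$. Under the hypothesis $I \wedge \Delta$ we can
  therefore prove the implications
  \begin{align*}
    \Q(\after{L}\Q\alpha \vee \beta)
    & \to \Q(\F(p_{r} \wedge \Q\alpha) \vee \beta)
    \to \Q(\F\Q(p_{r} \wedge \alpha) \vee \beta)\\
    & \to \Q(\F(p_{r} \wedge \alpha) \vee \beta)
    \to \Q(\after{L}\alpha \vee \beta)\,.
  \end{align*}
  The third is (Comp), and the others come from Lemma \ref{lemma:basic}
  and \eqref{eq:record}. This proves (Comp$_{L}$).

  Suppose now that $LL \subseteq L$ and $\vdash s \to \Q(\after{L}s \vee
  \beta)$. Let $\rho$ be the disjunction of the records of the words in
  $L$ and of the empty word. Then $I \to \rho$ is a tautology, and the
  following are valid in $\LTL$:
  \begin{align}
    \label{eq:again}
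    \rho \wedge \G D \wedge \after{L}x & \to \X\F(\rho \wedge x)\,,\\
    \label{eq:back}
    I \wedge \G D \wedge \big(\G\F\rho \vee \F(\rho \wedge x)\big)
    & \to x \vee \after{L}x \vee \lim L\,.
  \end{align}
  The axiom (Comp) for $\Q = \dcan{\emptyset}$, with $\neg\G D$ and $\bot$ in
  place of $\alpha$ and $\beta$, gives by contraposition $\vdash \Delta \to
  \A\G\Delta$. Let $s' = s \wedge \rho \wedge \Delta$. Then $\vdash s' \to
  \A(\rho \wedge \G D \wedge \G\Delta)$, so that \eqref{eq:again} and Lemma
  \ref{lemma:basic} give
  \begin{align*}
    \vdash s' & \to \Q\big(\X\F s' \vee (\rho \wedge \beta)\big)\,.
  \end{align*}
  By necessitation and (Iter), $\vdash s' \to \Q(\G\F s' \vee \F(\rho \wedge
  \beta))$. Since $I \wedge \Delta \wedge s$ implies $s'$, we conclude from
  \eqref{eq:back} and Lemma \ref{lemma:basic} that it implies $\Q(\beta \vee
  \after{L}\beta \vee \lim L)$.
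\end{proof}

\section{Parity objectives are nested fixed points}
\label{sec:parity}

We fix a quantifier $\Q$ and a parity automaton over an alphabet of
letters, with transition function $\delta$. An \emph{environment} is a
function $e$ from an upward closed set of states to formulas. We think of
the states in its domain as exits, and of $e(k)$ as the condition for
winning at the exit $k$.

For a state $q$ we define a property $O_{q}(e)$ of paths. Let
$q_{0},q_{1},\ldots$ be the run from $q_{0} = q$ on the word spelled by the
path. If $q_{n}$ is an exit for some $n \geq 1$, then $O_{q}(e)$ says that
$e(q_{n})$ holds at position $n$, for the least such $n$. Otherwise it
says that the run is accepting.

The automaton is counter-free, so its state at a given position is first
order definable. By Fact \ref{fact:infinite}, $O_{q}(e)$ is expressed by
an $\LTL$ formula in the letters and the $e(k)$. When the $e(k)$ are state
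formulas we let
\begin{align*}
  W_{q}(e) & = \Q\, O_{q}(e) \in \Free\,.
\end{align*}
By linear time reasoning and Lemma \ref{lemma:basic}, this is a monotone
function of the elements $e(k) \in \Free$. If $h$ is the largest state
that is not an exit of $e$, then $e[x]$ denotes the extension of $e$ by $h
\mapsto x$.

\begin{Proposition}
  \label{prop:fix}
  The following hold in $\Free$.
  \begin{enumerate}
  \item If every state is an exit, then $\sigma \wedge W_{q}(e) \leq \Q\X\,
    e(\delta(q,\sigma))$ for each letter $\sigma$.
  \item If $h$ is the largest state that is not an exit and $\mu =
    W_{h}(e)$, then $W_{q}(e[\mu]) = W_{q}(e)$ for every $q$.
  \item If moreover $h$ is odd, then $\mu$ is the least prefixed point of
    $x \mapsto W_{h}(e[x])$.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  Item 1 follows from Lemma \ref{lemma:basic}, since $\sigma \wedge
  O_{q}(e)$ implies $\X\, e(\delta(q,\sigma))$.

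  Let $L_{q}$ be the set of nonempty words that lead from $q$ to $h$ with
  all the intermediate states below $h$. It is first order definable,
  hence star-free, and none of its words is a proper prefix of another.
  Put $R_{q} = O_{q}(e[\bot])$ and $R'_{q} = \neg O_{q}(e[\top])$. Linear time
  reasoning gives
  \begin{align}
    \label{eq:pos}
    O_{q}(e[\alpha]) & \leftrightarrow \after{L_{q}}\alpha \vee R_{q}\,,\\
    \label{eq:neg}
    \neg O_{q}(e[\alpha]) & \leftrightarrow \after{L_{q}}\neg\alpha \vee R'_{q}\,,\\
    \label{eq:unfold}
    O_{q}(e) & \leftrightarrow O_{q}(e[O_{h}(e)])\,.
  \end{align}
  Let $\alpha = O_{h}(e)$, so that $\mu = \Q\alpha$. By \eqref{eq:pos},
  \eqref{eq:unfold} and (Comp$_{L_{q}}$),
  \begin{align*}
    W_{q}(e[\mu]) & = \Q(\after{L_{q}}\Q\alpha \vee R_{q})
    \leq \Q(\after{L_{q}}\alpha \vee R_{q}) = W_{q}(e)\,.
  \end{align*}
  In the same way, using \eqref{eq:neg} and the dual quantifier,
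  \begin{align*}
    \neg W_{q}(e[\mu]) & = \dQ(\after{L_{q}}\dQ\neg\alpha \vee R'_{q})
    \leq \dQ(\after{L_{q}}\neg\alpha \vee R'_{q}) = \neg W_{q}(e)\,.
  \end{align*}
  This proves item 2. In particular, $\mu$ is a fixed point of $x \mapsto
  W_{h}(e[x])$.

  Suppose that $h$ is odd and $W_{h}(e[x]) \leq x$. Let $L$ be the set of
  nonempty words that lead from $h$ to $h$ without visiting a larger
  state. It is star-free, contains $L_{h}$, and satisfies $LL \subseteq L$.
  By \eqref{eq:neg} we have $\neg x \leq \dQ(\after{L}\neg x \vee R'_{h})$.
  Proposition \ref{prop:starfree} gives
  \begin{align*}
    \neg x & \leq \dQ(R'_{h} \vee \after{L}R'_{h} \vee \lim L)\,.
  \end{align*}
  Each of the three disjuncts implies $\neg O_{h}(e)$. The first does so by
  monotonicity. The second does so because a word of $L$ returns to $h$
  without meeting an exit. For the third, the run meets no exit and its
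  largest recurring state is the odd state $h$. Hence $\neg x \leq \neg\mu$.
\end{proof}

\section{Approximants of finite type}

\subsection*{A single least fixed point}

We do not know at this stage that a least fixed point $\mu$ of $f$ in
$\Free$ is the join of the elements $f^{j}(\bot)$. If we test $\mu$ against
finitely many contexts, however, we can find elements $x_{j}$ with the
properties of the $f^{j}(\bot)$ that we need. This finite set of contexts
is loosely analogous to the finite graph of covers in \cite{San}. The step that
makes progress is Kozen's argument \cite{Kozen}.

\begin{Lemma}
  \label{lemma:approx}
  Let $f$ be a monotone map on a Boolean algebra, with least prefixed
  point $\mu$. Let $P_{0} \subseteq P$ be finite sets. For $v \in P$ let
  $\chi_{v}$ be a map on the algebra with $\chi_{v}(\mu) \neq \bot$, and
  suppose that for $v \in P_{0}$ it has the form $\chi_{v}(x) = c_{v} \wedge
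  f(x)$. Then there are elements $x_{j} \leq \mu$, $j \geq 0$, and a function
  $r : P \to \mathbb{N}$ such that:
  \begin{enumerate}
  \item $\chi_{v}(x_{r(v)}) \neq \bot$,
  \item if $\chi_{v}(x_{j}) \neq \bot$, then $r(v) \leq j$,
  \item if $v \in P_{0}$ and $\chi_{v}(\mu) \wedge x_{j} \neq \bot$, then $r(v)
    < j$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Let $U_{0} = P$. Given $U_{j}$, put
  \begin{align*}
    y_{j} & = \bigvee \set{\chi_{v}(\mu) \mid v \in U_{j} \cap P_{0}}\,, &
    x_{j} & = \mu \wedge \neg y_{j}\,.
  \end{align*}
  Set $r(v) = j$ for those $v \in U_{j}$ with $\chi_{v}(x_{j}) \neq \bot$, and
  let $U_{j+1}$ consist of the other elements of $U_{j}$.

  We show that $U_{j+1} \neq U_{j}$ when $U_{j}$ is nonempty, so that $r$ is
  defined everywhere. If $U_{j} \cap P_{0}$ is empty, then $x_{j} = \mu$ and
  $U_{j+1}$ is empty. Otherwise $\bot \neq y_{j} \leq f(\mu) \leq \mu$.
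  Suppose that $c_{v} \wedge f(x_{j}) = \bot$ for all $v \in U_{j} \cap P_{0}$.
  Then $f(x_{j}) \leq \neg y_{j}$, and also $f(x_{j}) \leq f(\mu) \leq \mu$. So
  $x_{j}$ is a prefixed point and $\mu \leq \neg y_{j}$, a contradiction.

  Item 1 holds by definition. If $r(v) \geq j$, then $v \in U_{j}$, and
  items 2 and 3 follow from the definitions of $r$ and $x_{j}$.
\end{proof}

\subsection*{Positions}

Let $\varphi \neq \bot$ be a state formula, and let $\Sigma$ be the set of
letters over its basic subformulas. To each subformula $\can{C}\alpha$ we
attach two \emph{goals}, $(\can{C},\alpha)$ and $(\dcan{C},\neg\alpha)$. A
letter \emph{requires} the first if it contains $\can{C}\alpha$, and the
second if it contains $\neg\can{C}\alpha$.

The second component of a goal defines a set of infinite words over
$\Sigma$. By Lemma \ref{lemma:parity} we choose a parity automaton for it.
We take these automata disjoint, and let $S$ be the union of their sets of
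states. For $q \in S$, the notation $W_{q}(e)$ refers to the quantifier and
the automaton of the goal to which $q$ belongs. If $\sigma$ requires a goal
with initial state $q$, then
\begin{align}
  \label{eq:initial}
  \sigma & \leq W_{q}(\emptyset)\,.
\end{align}

Several goals must be pursued at the same time. We keep their fixed
points in a list ordered by age, as in tableaux with names \cite{Jung}.

\begin{Definition}
  A \emph{position} $v = (\sigma,T,q,\lambda)$ consists of:
  \begin{itemize}
  \item a letter $\sigma$ and a set $T \subseteq \{1,\ldots,|S|\}$ of
    \emph{threads},
  \item an injective map $q : T \to S$ whose range contains the initial
    state of every goal required by $\sigma$,
  \item a list $\lambda$, without repetitions, of all the pairs $(t,h)$ such
    that $t \in T$ and $h$ is a state of the automaton of $q(t)$, in which
    the pairs with a given $t$ occur in decreasing order of $h$.
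  \end{itemize}
  For a family of environments $\bar{e} = (e_{t})$ we let
  \begin{align*}
    \chi(v,\bar{e}) & = \sigma \wedge \bigwedge_{t \in T} W_{q(t)}(e_{t})\,.
  \end{align*}
  The position is \emph{live} if this element is not $\bot$ when all the
  environments are empty.
\end{Definition}

There are finitely many positions.

\subsection*{Ranks}

We now apply Lemma \ref{lemma:approx} along the lists. The resulting
ranks are a finite counterpart of the ordinal signatures of Streett and
Emerson \cite{SE}.

By induction on $l$ we define, for every live $v$ whose list has at least
$l$ entries, a number $r_{l}(v)$ (for $l \geq 1$) and environments
$\bar{e}^{\,v,l}$. The exits of $e^{v,l}_{t}$ are the states $h$ such that
$(t,h)$ is among the first $l$ entries. The following will hold:
\begin{enumerate}
\item[(a)] $\chi(v,\bar{e}^{\,v,l}) \neq \bot$.
\item[(b)] $\bar{e}^{\,v,l}$ depends only on the first $l$ entries and on
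  $r_{1}(v),\ldots,r_{l}(v)$.
\item[(c)] If the $l$-th entry is $(t,h)$, then $\bar{e}^{\,v,l}$ extends
  $\bar{e}^{\,v,l-1}$ by a value $e^{v,l}_{t}(h) \leq W_{h}(e^{v,l-1}_{t})$,
  with equality if $h$ is even.
\end{enumerate}
For $l = 0$ the environments are empty. For $l \geq 1$, we group the live
positions according to their first $l$ entries and their first $l-1$ ranks.
Let $P$ be one of the groups and let $(t,h)$ be its $l$-th entry. By (b),
the members of $P$ have the same environments at stage $l-1$. Let $e$ be the
one for $t$, so that $h$ is the largest state that is not an exit of $e$. Put
\begin{align*}
  f(x) & = W_{h}(e[x])\,, & \mu & = W_{h}(e)\,.
\end{align*}
For $v \in P$, let $\chi_{v}(x)$ be $\chi(v,\bar{e}^{\,v,l-1})$ with $e[x]$ in
place of $e$. By Proposition \ref{prop:fix}.2,
\begin{align*}
  \chi_{v}(\mu) & = \chi(v,\bar{e}^{\,v,l-1}) \neq \bot\,.
\end{align*}
If $h$ is even, we set $r_{l}(v) = 0$ and extend $e$ to $e[\mu]$. If $h$ is
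odd, then $\mu$ is the least prefixed point of $f$, by Proposition
\ref{prop:fix}.3. We apply Lemma \ref{lemma:approx}, taking for $P_{0}$ the
set of positions in $P$ where the current state of $t$ is $h$. We set
$r_{l}(v) = r(v)$ and extend $e$ to $e[x_{r(v)}]$. In both cases (a), (b)
and (c) hold.

\section{Consistent formulas have finite models}

\subsection*{The structure}

We define a structure $M$ whose states are the live positions. An atom is
true at a position if its letter contains that atom.

Let $v = (\sigma,T,q,\lambda)$ be live, and let $\bar{e}$ be its environments
at the last stage, where every state is an exit. For $t \in T$, let $\Q_{t}$
be the quantifier of the goal of $q(t)$, and put
\begin{align*}
  q'(t) & = \delta(q(t),\sigma)\,, & y_{t} & = e_{t}(q'(t))\,.
\end{align*}
By (a) and Proposition \ref{prop:fix}.1, we have $\bot \neq \chi(v,\bar{e})
\leq \Q_{t}\X y_{t}$ for all $t$. The actions at $v$ are those given by
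Proposition \ref{prop:onestep}. For each profile we choose a letter $\sigma'$
such that
\begin{align*}
  z & = \sigma' \wedge \bigwedge \set{y_{t} \mid t \text{ is served}} \neq \bot\,.
\end{align*}
The successor $v' = (\sigma',T',q',\lambda')$ under this profile is defined
as follows.
\begin{enumerate}
\item Among the served threads with the same value of $q'$, we
  \emph{retain} the one that occurs first in $\lambda$. All the other
  threads are dropped.
\item For each goal required by $\sigma'$ whose initial state is not $q'(t)$
  for a retained $t$, we add a new thread in that state. It receives a
  number that no other thread of $v'$ has.
\item An entry $(t,h)$ of $\lambda$ is \emph{kept} if $t$ is retained and $h
  \geq q'(t)$. The list $\lambda'$ consists of the kept entries, in their old
  order, followed by the missing pairs, in decreasing order for each
  thread.
\end{enumerate}
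A kept entry $(t,h)$ is a \emph{hit} if $h = q'(t)$ and $h$ is odd.

\begin{Lemma}
  \label{lemma:descent}
  The position $v'$ is live. If the first $l$ entries of $\lambda$ are kept,
  then
  \begin{align*}
    (r_{1}(v'),\ldots,r_{l}(v')) & \leq (r_{1}(v),\ldots,r_{l}(v))
  \end{align*}
  in the lexicographic order, and the inequality is strict if one of these
  entries is a hit.
\end{Lemma}
\begin{proof}
  Let $t$ be retained and let $k = q'(t)$. Let $e$ be the restriction of
  $e_{t}$ to the states above $k$. By (c), $z \leq e_{t}(k) \leq W_{k}(e)$.
  By (c), monotonicity and Proposition \ref{prop:fix}.2, removing the
  smallest exit from a restriction of $e_{t}$ can only increase $W_{k}$. If
  $k$ is even, then adding the exit $k$ to $e$ does not change $W_{k}$.
  Therefore
  \begin{align}
    \label{eq:inherit}
    z & \leq W_{k}(e')
  \end{align}
  for every restriction $e'$ of $e_{t}$ whose exits are all $\geq k$,
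  provided that $k$ is even if it is an exit. Taking $e'$ empty, and using
  \eqref{eq:initial} for the new threads, we see that $v'$ is live.

  The first $l$ entries of $\lambda$ and $\lambda'$ coincide, and they mention
  retained threads only. Let $i \leq l$. Suppose that $v$ and $v'$ have the
  same first $i-1$ ranks, and that there is no hit among the first $i-1$
  entries. It is enough to show that $r_{i}(v') \leq r_{i}(v)$, strictly if
  the $i$-th entry $(t,h)$ is a hit.

  The positions $v$ and $v'$ belong to the same group at stage $i$. If $h$
  is even, both ranks are $0$. Let $h$ be odd and let $j = r_{i}(v)$, so that
  $e_{t}(h) = x_{j}$ in the notation of that group. By \eqref{eq:inherit}
  and \eqref{eq:initial} we have $z \leq \chi_{v'}(\mu)$.

  If $(t,h)$ is not a hit, then $h > q'(t)$, and \eqref{eq:inherit} also
  gives $z \leq \chi_{v'}(x_{j})$. Hence $r_{i}(v') \leq j$ by Lemma
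  \ref{lemma:approx}.2. If it is a hit, then $v' \in P_{0}$ and $z \leq y_{t}
  = x_{j}$. Hence $r_{i}(v') < j$ by Lemma \ref{lemma:approx}.3.
\end{proof}

\subsection*{The goals are met}

Let $v_{0}v_{1}\ldots$ be a path of $M$, with a profile chosen for each
step. Consider a goal required by the letter of $v_{0}$, and let
$q_{0},q_{1},\ldots$ be the run of its automaton on the letters of the
$v_{n}$. The position $v_{0}$ has a unique thread $t_{0}$ in state $q_{0}$. If
$v_{n}$ has a thread $t_{n}$ in state $q_{n}$ and the $n$-th step serves it,
then $v_{n+1}$ has a unique thread $t_{n+1}$ in state $q_{n+1}$. We say that
the path \emph{follows} the goal if $t_{n}$ is served for every $n$. Note
that $t_{n}$ is determined by $v_{0}\ldots v_{n}$.

\begin{Lemma}
  \label{lemma:follow}
  If a path follows a goal, then the run $q_{0},q_{1},\ldots$ is accepting.
\end{Lemma}
\begin{proof}
  The first entry of a retained thread carries the largest state of its
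  automaton, so it is kept. Consider the place of the first entry of $t_{n}$
  in the list of $v_{n}$. It does not increase when $t_{n}$ is retained. It
  decreases when $t_{n}$ is dropped, since $t_{n+1}$ is then a thread that
  occurred earlier. So from some point on $t_{n}$ is a fixed thread $t$,
  retained at every step.

  Suppose that the largest recurring state $h$ is odd. Eventually $q_{n} \leq
  h$, and then $(t,h)$ is kept at every step. Its place in the list cannot
  increase, so it is eventually a constant $l$. From then on the first $l$
  entries are all kept, and $(t,h)$ is a hit infinitely often. By Lemma
  \ref{lemma:descent}, the tuples of the first $l$ ranks never increase and
  decrease infinitely often, which is impossible.
\end{proof}

\begin{Theorem}[cf. Claim \ref{claim:model}]
  A basic subformula of $\varphi$ holds at a state of $M$ iff the letter of
  that state contains it. Consequently, $\varphi$ holds at some state of the
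  finite structure $M$.
\end{Theorem}
\begin{proof}
  We use induction on the subformula, the case of atoms being clear.
  Consider $\can{C}\alpha$. By the induction hypothesis, a path satisfies
  $\alpha$ iff the automaton of $(\can{C},\alpha)$ accepts the letters of its
  positions, and it satisfies $\neg\alpha$ iff the automaton of
  $(\dcan{C},\neg\alpha)$ does.

  Suppose that the letter of $v_{0}$ contains $\can{C}\alpha$. After
  $v_{0}\ldots v_{n}$, let $C$ play the actions that Proposition
  \ref{prop:onestep}.2 provides for $t_{n}$. Every outcome of this strategy
  follows the goal, so it satisfies $\alpha$ by Lemma \ref{lemma:follow}.

  Suppose that the letter contains $\neg\can{C}\alpha$, and take any strategy
  for $C$. By Proposition \ref{prop:onestep}.3, at each step we can complete
  its choice to a profile that serves $t_{n}$. The resulting outcome follows
  the goal $(\dcan{C},\neg\alpha)$, so it satisfies $\neg\alpha$.

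  Finally, since $\varphi \neq \bot$, there is a letter $\sigma \neq \bot$ that
  implies $\varphi$ propositionally. Take a position with this letter and with
  just one thread for each required goal, in its initial state. It is live
  by \eqref{eq:initial}, and $\varphi$ holds there.
\end{proof}

This completes the proof of Theorem \ref{theo:main}. We can now replace the
substitutes by the true approximants, and obtain for $\ATL^{*}$ the
constructiveness property studied in \cite{San}.

\begin{Corollary}
  In the notation of Proposition \ref{prop:fix}, let $h$ be odd and let $f(x)
  = W_{h}(e[x])$. Then $\mu = \bigvee_{n \geq 0} f^{n}(\bot)$ in $\Free$.
\end{Corollary}
\begin{proof}
  Clearly $\mu$ is an upper bound. Let $b$ be another one, and consider a
  finite structure. There $f^{n+1}(\bot) \to f^{n}(\bot)$ holds everywhere for
  some $n$. The rules of $\Hi$ preserve truth on all the paths of a fixed
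  structure, so the proof of Proposition \ref{prop:fix}.3 shows that $\mu \to
  f^{n}(\bot)$, and hence $\mu \to b$, holds everywhere. Thus $\mu \wedge \neg b$
  has no finite model, and $\mu \leq b$ by Claim \ref{claim:model}.
\end{proof}

\end{document}
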